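\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\def\va{\varepsilon}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\ov{\overline}
\def\tX{\tilde{X}}
\def\tx{\tilde{x}}
\def\tY{\tilde{Y}}
\def\ty{\tilde{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\allowdisplaybreaks
\begin{document}
\title{Quasi-Hopf comodule algebras that are smash products up to a twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a quasi-Hopf algebra and $B$ a right $H$-comodule algebra. We prove
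that $B$ is twist equivalent to a smash product $A\# H$ if and only if there is
an algebra map $v:H\ra B$ which is colinear up to conjugation, if and only if
$B\simeq M\ot H$ as left $B$-modules for some left $B$-module $M$. No condition
on the reassociators is imposed, and it suffices that $H$ and $H^{op}$ are
quasi-bialgebras with preantipode. For morphisms $v$ of comodule algebras, we
show that the structure theorem of Panaite and Van Oystaeyen holds over a
quasi-bialgebra exactly when it has a preantipode. We also construct a
quasi-bialgebra to which these results apply and which has no quasi-antipode,
answering a question of Saracco.
\end{abstract}

\section*{Introduction}
A comodule algebra $B$ over a Hopf algebra $H$ is a smash product as soon as it
receives a colinear algebra map $v:H\ra B$. Panaite and Van Oystaeyen
\cite{pvo} obtained a decomposition $B\simeq A\# H$ over a quasi-Hopf algebra
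with bijective antipode, under the additional hypothesis that $v$ carries the
reassociator of $H$ to that of $B$. This hypothesis makes $B$ a quasi-Hopf
bimodule, so that the structure theorem of Hausser and Nill \cite{hn} applies.
It is kept in the extension to bicomodule algebras by Dello, Panaite, Van
Oystaeyen and Zhang \cite{dpvz}. In a different direction, cleft extensions,
which lead to crossed and wreath products, were studied in \cite{bal} and
\cite{bt}.

Our aim is to remove the hypothesis on the reassociators, and to arrive at
conditions which are necessary as well as sufficient. The natural equivalence
relation for comodule algebras is twisting \cite{hn1}, which does not change the
underlying algebra. We prove in Theorem \ref{main} that if an algebra map
$v:H\ra B$ is colinear, or just colinear up to conjugation, then some twist of
$B$ is isomorphic to a smash product $A\# H$, in such a way that $v$ becomes the
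canonical map. Moreover, such a $v$ exists if and only if $M\ot H$ is a free
$B$-module of rank one for some $B$-module $M$. The twist cannot be avoided, and
$A$ is determined by $v$.

The difficulty is that $B$ is no longer a quasi-Hopf bimodule. We first compare
the canonical maps of $B$ and $H$ and get a bimodule isomorphism
$B\simeq M\ot H$. Transporting the coaction of $M\ot H$ to $B$ produces an
element of $B\ot H$, which turns out to be invertible, and its inverse is the
twist we need. For finite dimensional $C^*$-Hopf algebras, a result in a similar
spirit is the vanishing of $2$-cocycles for coactions with the Rohlin property
\cite{kt}.

We weaken the hypothesis on $H$ as well. Dualizing work of Ardizzoni and Pavarin
\cite{ap}, Saracco \cite{sar} showed that the theorem of Hausser and Nill holds
over a quasi-bialgebra precisely when it has a {\it preantipode}. From this we
deduce quickly that the same is true for the theorem of \cite{pvo} (Theorem
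\ref{strict}), while our main theorem needs only preantipodes for $H$ and
$H^{op}$. Whether a quasi-bialgebra with preantipode must have a quasi-antipode
was left open in \cite{sar}, \cite{sar2} and, as far as we know, has not been
decided since. By results of Schauenburg, the answer is positive in finite
dimension \cite{sch2} and negative for coquasi-bialgebras \cite{sch1}. In
Section \ref{sec3} we show that it is negative for quasi-bialgebras too, so both
extensions are proper.

As an application of the main theorem, a quasi-bialgebra which maps onto a
semisimple quasi-Hopf algebra $H$ with nilpotent kernel is isomorphic, as an
algebra, to a smash product $A\# H$.

\section{Preliminaries}\label{sec1}
Throughout, $k$ is a field and $\ot=\ot_k$. A quasi-bialgebra \cite{d} consists
of an associative unital algebra $H$, algebra maps $\Delta:H\ra H\ot H$,
$\Delta(h)=h_1\ot h_2$, and $\va:H\ra k$, and an invertible element
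$\Phi\in H^{\ot 3}$, such that $\va$ is a counit for $\Delta$, applying $\va$ to
any one leg of $\Phi$ gives $1\ot 1$, and
\begin{gather*}
\Phi(\Delta\ot id)(\Delta(h))=(id\ot\Delta)(\Delta(h))\Phi,\\
(1\ot\Phi)(id\ot\Delta\ot id)(\Phi)(\Phi\ot 1)=
(id\ot id\ot\Delta)(\Phi)(\Delta\ot id\ot id)(\Phi).
\end{gather*}
We write $\Phi=X^1\ot X^2\ot X^3$, $\Phi^{-1}=x^1\ot x^2\ot x^3$ and
$H^+=\ker\va$. The category ${}_H{\cal M}$ of left $H$-modules is monoidal, its
associativity constraint being the action of $\Phi$. Reversing the
multiplication, respectively the comultiplication, gives quasi-bialgebras
$H^{op}$ and $H^{cop}$, with reassociators $\Phi^{-1}$ and $x^3\ot x^2\ot x^1$.

A {\it quasi-antipode} is a triple $(S,\alpha,\beta)$, where $S$ is an algebra
anti-endomorphism of $H$ and $\alpha,\beta\in H$, such that
\begin{gather*}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\\
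X^1\beta S(X^2)\alpha X^3=1=S(x^1)\alpha x^2\beta S(x^3).
\end{gather*}
As in \cite{d} and \cite{pvo}, a {\it quasi-Hopf algebra} is a quasi-bialgebra
having a quasi-antipode with $S$ bijective. In this case $H^{op}$ is a
quasi-Hopf algebra too \cite{d}. A {\it preantipode} \cite{sar} is a linear map
$s:H\ra H$ such that, for all $g,h\in H$,
\begin{equation}\label{pre}
h_1s(gh_2)=\va(h)s(g)=s(h_1g)h_2,\qquad X^1s(X^2)X^3=1.
\end{equation}
A quasi-antipode gives the preantipode $s(h)=\beta S(h)\alpha$. So, if $H$ is a
quasi-Hopf algebra, both $H$ and $H^{op}$ have preantipodes.

A {\it right $H$-comodule algebra} \cite{hn1} is an associative unital algebra
$B$ with an algebra map $\rho=\rho_B:B\ra B\ot H$, $\rho(b)=b_{(0)}\ot b_{(1)}$,
and an invertible element $\Phi_B\in B\ot H\ot H$, such that
$(id\ot\va)\circ\rho=id$, applying $\va$ to the second or to the third leg of
$\Phi_B$ gives $1\ot 1$, and
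\begin{gather}
\Phi_B(\rho\ot id)(\rho(b))=(id\ot\Delta)(\rho(b))\Phi_B,\label{ca1}\\
\begin{split}
&(\rho\ot id\ot id)(\Phi_B)(\Phi_B^{-1}\ot 1)\\
&\qquad=(id\ot id\ot\Delta)(\Phi_B^{-1})(1\ot\Phi)(id\ot\Delta\ot id)(\Phi_B).
\end{split}\label{ca2}
\end{gather}
The last relation is the usual pentagon, rearranged for later use. We write
$\Phi_B=\tX^1\ot\tX^2\ot\tX^3$ and $\Phi_B^{-1}=\tx^1\ot\tx^2\ot\tx^3$.
Morphisms of comodule algebras are algebra maps respecting the coactions and the
reassociators. Note that $(H,\Delta,\Phi)$ is a right $H$-comodule algebra and
that $(B^{op},\rho,\Phi_B^{-1})$ is a right $H^{op}$-comodule algebra.

A {\it twist} for $B$ is an invertible element $U\in B\ot H$ with
$(id\ot\va)(U)=1$. It defines a new comodule algebra $B_U$, said to be {\it
twist equivalent} to $B$ \cite{hn1}, with the same underlying algebra and with
\[
\rho_{B_U}(b)=U\rho(b)U^{-1},\qquad
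\Phi_{B_U}=(id\ot\Delta)(U)\,\Phi_B\,(\rho\ot id)(U^{-1})(U^{-1}\ot 1).
\]
We have $(B_U)_{U'}=B_{U'U}$.

\begin{definition}
An algebra map $v:H\ra B$ is called {\em weakly colinear} if there is an
invertible element $U\in B\ot H$ such that $U\rho(v(h))U^{-1}=v(h_1)\ot h_2$ for
all $h\in H$. It is called {\em colinear} if one can take $U=1\ot 1$.
\end{definition}
Thus $v$ is a morphism of comodule algebras if and only if it is colinear and,
in addition, $\Phi_B$ equals $\Phi_v:=v(X^1)\ot X^2\ot X^3$.

A {\it left $H$-module algebra} is an algebra $A$ in ${}_H{\cal M}$. The smash
product $A\# H$ of \cite{bpv} is the right $H$-comodule algebra built on
$A\ot H$ by
\begin{gather}
(a\# h)(a'\# h')=(x^1\cdot a)(x^2h_1\cdot a')\# x^3h_2h',\label{smash}\\
\rho(a\# h)=(x^1\cdot a\# x^2h_1)\ot x^3h_2,\qquad \Phi_{A\# H}=\Phi_j,\nonumber
\end{gather}
where $j(h)=1_A\# h$. The map $j$ is a morphism of comodule algebras, and
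$(a\# h)j(h')=a\# hh'$. We need the following converse.

\begin{lemma}\label{pvolemma} {\em (\cite{pvo}, Lemma 2.1)}
Let $H$ be a quasi-bialgebra and $A$ a left $H$-module with a multiplication and
a unit $1_A$ such that $h\cdot 1_A=\va(h)1_A$ for all $h\in H$. If the product
(\ref{smash}) on $A\ot H$ is associative, then $A$ is a left $H$-module algebra.
\end{lemma}

Let $B$ and $C$ be right $H$-comodule algebras. By a {\it $(B,C)$-Hopf bimodule}
(compare \cite{bc}) we mean a $(B,C)$-bimodule $N$ with a linear map
$\delta:N\ra N\ot H$, $\delta(n)=n_{(0)}\ot n_{(1)}$, such that
\begin{gather}
\delta(bnc)=\rho_B(b)\delta(n)\rho_C(c),\qquad (id\ot\va)\circ\delta=id,
\label{hb1}\\
\Phi_B\,(\delta\ot id)(\delta(n))=(id\ot\Delta)(\delta(n))\,\Phi_C.\label{hb2}
\end{gather}
For instance, $(B,\rho)$ is a $(B,B)$-Hopf bimodule. If $M$ is a left
$B$-module, then $M\ot H$ is a $(B,H)$-Hopf bimodule with
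\begin{equation}\label{free}
b\cdot(m\ot h)\cdot h'=b_{(0)}m\ot b_{(1)}hh',\qquad
\delta(m\ot h)=(\tx^1m\ot\tx^2h_1)\ot\tx^3h_2.
\end{equation}
Indeed, (\ref{hb1}) follows from (\ref{ca1}), and (\ref{hb2}) from (\ref{ca2})
and the quasi-coassociativity of $\Delta$. The space $M\ot H$ will always carry
this structure.

The $(H,H)$-Hopf bimodules are the {\it quasi-Hopf bimodules} of \cite{hn}. For
such an $N$, consider the left $H$-module $\ov{N}=N/NH^+$ and the map
\[
\eta_N:N\ra\ov{N}\ot H,\qquad \eta_N(n)=\ov{n_{(0)}}\ot n_{(1)}.
\]
It is a morphism of quasi-Hopf bimodules, see \cite{sch2} or \cite{sar}.

\begin{theorem}\label{saracco} {\em (\cite{sar})}
A quasi-bialgebra has a preantipode if and only if $\eta_N$ is bijective for
every quasi-Hopf bimodule $N$ over it.
\end{theorem}

\section{The structure theorem}\label{sec2}
In this section $H$ is a quasi-bialgebra and $B$ is a right $H$-comodule
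algebra. Consider the right $H\ot H$-module
\[
D=(H\ot H)/\Delta(H^+)(H\ot H).
\]
Classes in $D$ are written in brackets, so that
$[f_1g\ot f_2h]=\va(f)[g\ot h]$ for $f,g,h\in H$. Our basic tool is a version
for Hopf bimodules of the canonical map of a quasi-Hopf algebra
(cf. \cite{d}, \cite{hn1}). The use of such a quotient in place of the antipode
goes back to \cite{sch2}.

\begin{lemma}\label{can}
If $H$ has a preantipode $s$, then for every $(B,C)$-Hopf bimodule $N$ the map
\[
\kappa_N:N\ot H\ra N\ot D,\qquad
\kappa_N(n\ot h)=\tX^1n_{(0)}\ot[\tX^2n_{(1)}\ot\tX^3h],
\]
is bijective. For $z\in N\ot H$, $b\in B$, $c\in C$ and $h\in H$ we have
\begin{equation}\label{lin}
\kappa_N(\rho_B(b)\,z\,(c\ot h))=b\,\kappa_N(z)\,(c_{(0)}\ot c_{(1)}\ot h),
\end{equation}
where on the right $b$ acts on the factor $N$ only.
\end{lemma}
\begin{proof}
The element $\kappa_N(z)$ is the class of $\Phi_B(\delta\ot id)(z)$, so
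(\ref{lin}) follows from (\ref{hb1}), (\ref{ca1}) and the definition of $D$.
Write $\Phi_C=\tY^1\ot\tY^2\ot\tY^3$, $\Phi_C^{-1}=\ty^1\ot\ty^2\ot\ty^3$ and put
\[
\lambda_N:N\ot D\ra N\ot H,\qquad
\lambda_N(n\ot[g\ot h])=n_{(0)}\ty^1\ot n_{(1)}\ty^2s(g\ty^3)h.
\]
This map is well defined by (\ref{pre}). Applying
$b\ot f\ot g\ot h\mapsto b\ot fs(g)h$ to (\ref{ca2}), and then using
(\ref{pre}), we get
\begin{align}
\tX^1_{(0)}\tx^1\ot\tX^1_{(1)}\tx^2s(\tX^2\tx^3)\tX^3
&=\tx^1\tX^1\ot\tx^2X^1\tX^2_1s(\tx^3_1X^2\tX^2_2)\tx^3_2X^3\tX^3\nonumber\\
&=1\ot X^1s(X^2)X^3=1\ot 1.\label{one}
\end{align}
Now we use (\ref{hb2}), (\ref{pre}) and (\ref{one}), in this order:
\begin{align*}
\lambda_N\kappa_N(n\ot h)
&=\tX^1_{(0)}n_{(0)(0)}\ty^1\ot
\tX^1_{(1)}n_{(0)(1)}\ty^2s(\tX^2n_{(1)}\ty^3)\tX^3h\\
&=\tX^1_{(0)}\tx^1n_{(0)}\ot
\tX^1_{(1)}\tx^2n_{(1)1}s(\tX^2\tx^3n_{(1)2})\tX^3h\\
&=\tX^1_{(0)}\tx^1n\ot\tX^1_{(1)}\tx^2s(\tX^2\tx^3)\tX^3h\\
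&=n\ot h.
\end{align*}
For $N=B=C=H$ this says that
$g\ot h=\Delta(X^1g_1)(x^1\ot x^2s(X^2g_2x^3)X^3h)$. Passing to $D$, we find
\begin{equation}\label{inD}
[g\ot h]=[x^1\ot x^2s(gx^3)h].
\end{equation}
For the other composite we use (\ref{hb2}) with the definition of $D$, and then
the inverse of (\ref{ca2}) for $C$:
\begin{align*}
&\kappa_N\lambda_N(n\ot[g\ot h])\\
&\qquad=\tX^1n_{(0)(0)}\ty^1_{(0)}\ot
[\tX^2n_{(0)(1)}\ty^1_{(1)}\ot\tX^3n_{(1)}\ty^2s(g\ty^3)h]\\
&\qquad=n\tY^1\ty^1_{(0)}\ot[\tY^2\ty^1_{(1)}\ot\tY^3\ty^2s(g\ty^3)h]\\
&\qquad=n\ty^1\tY^1\ot
[\ty^2_1x^1\tY^2\ot\ty^2_2x^2\tY^3_1s(g\ty^3x^3\tY^3_2)h].
\end{align*}
By (\ref{pre}) and the definition of $D$, this equals
$n\ot[x^1\ot x^2s(gx^3)h]$, which is $n\ot[g\ot h]$ by (\ref{inD}).
\end{proof}

Given an algebra map $v:H\ra B$, we regard $B$ as a $(B,H)$-bimodule via $v$,
and we denote by $\ov{B}$ the left $B$-module $B/Bv(H^+)$. The next lemma takes
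the place of the theorem of Hausser and Nill, which is not available when
$\Phi_B\neq\Phi_v$.

\begin{lemma}\label{bimod}
If $H$ has a preantipode and $v:H\ra B$ is a weakly colinear algebra map, then
$B\simeq\ov{B}\ot H$ as $(B,H)$-bimodules.
\end{lemma}
\begin{proof}
Let $U$ be as in the definition of weak colinearity. The element
$u=(id\ot\va)(U)$ is invertible and commutes with $v(H)$. Replacing $U$ by
$(u^{-1}\ot 1)U$, we may suppose that $U$ is a twist, and then $v:H\ra B_U$ is
colinear. The action of $U$ on $\ov{B}\ot H$ is an isomorphism between the
bimodule structures (\ref{free}) defined by $B$ and by $B_U$. So we may assume
that $v$ is colinear.

Then $B\ot H$ and $B\ot D$ are $(B,H\ot H)$-bimodules, by
\begin{align*}
b\cdot z\cdot(g\ot h)&=\rho(b)z(v(g)\ot h), && z\in B\ot H,\\
b\cdot(b'\ot d)\cdot(g\ot h)&=bb'v(g_1)\ot d(g_2\ot h), && b'\in B,\ d\in D,
\end{align*}
and $\kappa_B$ is an isomorphism between them, by Lemma \ref{can} and the
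colinearity of $v$. The same applies to the pair $(H,id)$ in place of $(B,v)$.
We obtain isomorphisms of $(B,H\ot H)$-bimodules
\[
B\ot_H(H\ot H)\xrightarrow{\;id\ot\kappa_H\;}B\ot_H(H\ot D)\simeq B\ot D
\xrightarrow{\;\kappa_B^{-1}\;}B\ot H,
\]
the middle one being $b\ot_H(h\ot d)\mapsto bv(h)\ot d$. Now factor out the right
action of $H^+\ot 1$, keeping the right action of $1\ot H$. The last term becomes
$\ov{B}\ot H$. Since $\va\ot id$ identifies $(H\ot H)/(H^+\ot H)$ with the
regular $H$-bimodule, the first term becomes $B\ot_HH=B$.
\end{proof}

Next we explain where the twist comes from. Let $v:H\ra B$ be an algebra map and
$W\in B\ot H$. The map $\delta_W(b)=\rho(b)W$ makes $B$ a $(B,H)$-Hopf bimodule
if and only if
\begin{gather}
\rho(v(h))W=W(v(h_1)\ot h_2)\quad\forall\,h\in H,\qquad (id\ot\va)(W)=1,
\label{w1}\\
\Phi_B(\rho\ot id)(W)(W\ot 1)=(id\ot\Delta)(W)\Phi_v.\label{w2}
\end{gather}
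Indeed, these are the axioms (\ref{hb1}) and (\ref{hb2}) for $n=1$, and the
general case follows by multiplying on the left and using (\ref{ca1}). If $W$ is
invertible, they say exactly that $U=W^{-1}$ is a twist and that $v:H\ra B_U$ is
a morphism of comodule algebras. Invertibility turns out to be automatic. This is
an analogue of the fact that lax module functors over a rigid category are strong
(see \cite{dss}).

\begin{lemma}\label{inv}
If $H^{op}$ has a preantipode, then every $W\in B\ot H$ satisfying (\ref{w1})
and (\ref{w2}) is invertible.
\end{lemma}
\begin{proof}
Let $D'=(H\ot H)/(H\ot H)\Delta(H^+)$. A $(B,C)$-Hopf bimodule $N$ is also a
$(C^{op},B^{op})$-Hopf bimodule over $H^{op}$. By Lemma \ref{can}, the map
$N\ot H\ra N\ot D'$ sending $z$ to the class of $(\delta\ot id)(z)\Phi_C^{-1}$
is bijective. Applying this to $(B,\rho)$ and to $(B,\delta_W)$, we get two
bijections $B\ot H\ra B\ot D'$, namely
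\[
\kappa'(z)=[(\rho\ot id)(z)\Phi_B^{-1}],\qquad
\kappa''(z)=[(\rho\ot id)(z)(W\ot 1)\Phi_v^{-1}],
\]
where brackets now denote classes in $B\ot D'$. From (\ref{w2}) and
$(id\ot\va)(W)=1$ we obtain
\[
\kappa''(zW)=[(\rho\ot id)(z)\Phi_B^{-1}(id\ot\Delta)(W)]=\kappa'(z).
\]
Hence $z\mapsto zW$ is bijective. So there is $U$ with $UW=1$, and
$(WU-1)W=0$ gives $WU=1$.
\end{proof}

The module algebra will be built on the quotient $\ov{B}$ rather than on a
subspace of $B$. In this way the argument of \cite{pvo} can be carried out
without an antipode.

\begin{lemma}\label{eta}
Let $v:H\ra B$ be a morphism of comodule algebras, so that $(B,\rho)$ is a
quasi-Hopf bimodule via $v$. Then $\eta_B$ is bijective if and only if there are
a left $H$-module algebra $A$ and an isomorphism of comodule algebras
$\Psi:A\# H\ra B$ with $\Psi\circ j=v$. In this case one can take $A=\ov{B}$ and
$\Psi=\eta_B^{-1}$, with
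\begin{equation}\label{star}
h\cdot a=v(h)a,\qquad a*a'=\Psi(a\ot 1)a',\qquad 1_A=\ov{1}.
\end{equation}
\end{lemma}
\begin{proof}
For $B=A\# H$ and $v=j$, the map $id\ot\va$ identifies $\ov{B}$ with $A$, and
$\eta_B$ becomes the identity. This proves one implication.

Suppose that $\eta_B$ is bijective, and let $A=\ov{B}$ and $\Psi=\eta_B^{-1}$.
Since $\rho$ is multiplicative, $\eta_B$ is left $B$-linear. So $\Psi$ is left
$B$-linear and a morphism of quasi-Hopf bimodules. In particular,
\begin{gather}
\Psi(a\ot h)=\Psi(a\ot 1)v(h),\qquad \Psi(\ov{1}\ot 1)=1,\label{psi1}\\
\rho(\Psi(a\ot h))=\Psi(x^1\cdot a\ot x^2h_1)\ot x^3h_2.\label{psi2}
\end{gather}
Clearly $\ov{1}*a=a$ and $h\cdot\ov{1}=\va(h)\ov{1}$. Also
$a*\ov{1}=\ov{\Psi(a\ot 1)}=a$, because $(id\ot\va)(\eta_B(b))=\ov{b}$. Using
$B$-linearity, (\ref{psi2}) and (\ref{psi1}), we compute:
\begin{align*}
\Psi(a\ot h)\Psi(a'\ot h')&=\Psi\big(\Psi(a\ot h)\cdot(a'\ot h')\big)\\
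&=\Psi\big(\Psi(x^1\cdot a\ot x^2h_1)a'\ot x^3h_2h'\big)\\
&=\Psi\big((x^1\cdot a)*(x^2h_1\cdot a')\ot x^3h_2h'\big).
\end{align*}
Thus the product (\ref{smash}) corresponds to that of $B$, so it is associative,
and $A$ is a left $H$-module algebra by Lemma \ref{pvolemma}. The algebra
isomorphism $\Psi$ respects the coactions by (\ref{psi2}). It satisfies
$\Psi\circ j=v$ by (\ref{psi1}), and therefore sends $\Phi_j$ to $\Phi_v=\Phi_B$.
\end{proof}

This already determines the exact range of validity of the theorem of
\cite{pvo}.

\begin{theorem}\label{strict}
A quasi-bialgebra $H$ has a preantipode if and only if, for every morphism of
right $H$-comodule algebras $v:H\ra B$, there are a left $H$-module algebra $A$
and an isomorphism of comodule algebras $\Psi:A\# H\ra B$ with $\Psi\circ j=v$.
\end{theorem}
\begin{proof}
If $H$ has a preantipode, apply Theorem \ref{saracco} and Lemma \ref{eta}.
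Conversely, let $(N,\delta)$ be a quasi-Hopf bimodule. Then $B=H\oplus N$ is a
comodule algebra, with product $(h,n)(h',n')=(hh',hn'+nh')$, coaction
$\Delta\oplus\delta$ and reassociator $\Phi$, and the inclusion of $H$ is a
morphism of comodule algebras. By Lemma \ref{eta}, $\eta_B=\eta_H\oplus\eta_N$ is
bijective. Hence so is $\eta_N$, and Theorem \ref{saracco} gives a preantipode.
\end{proof}

Assume now that both $H$ and $H^{op}$ have preantipodes. Let $M$ be a left
$B$-module and $\theta:B\ra M\ot H$ an isomorphism of left $B$-modules. Define
\begin{equation}\label{defv}
v:H\ra B,\qquad v(h)=\theta^{-1}(\theta(1)\cdot h).
\end{equation}
Then $\theta(bv(h))=b\cdot\theta(1)\cdot h=\theta(b)\cdot h$. It follows that $v$
is an algebra map and that $\theta$ is an isomorphism of $(B,H)$-bimodules.
Factoring out the right action of $H^+$, we get $\ov{B}\simeq M$.

Transport the coaction (\ref{free}) along $\theta$. This makes $B$ a
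$(B,H)$-Hopf bimodule, and by (\ref{hb1}) the resulting coaction $\delta$ equals
$\delta_W$, where $W=\delta(1)$. So $W$ satisfies (\ref{w1}) and (\ref{w2}), and
it is invertible by Lemma \ref{inv}. Hence $U=W^{-1}$ is a twist for which
$v:H\ra B_U$ is a morphism of comodule algebras. By Theorem \ref{saracco} and
Lemma \ref{eta}, there is an isomorphism $\Psi:\ov{B}\# H\ra B_U$ with
$\Psi\circ j=v$.

If we start from a weakly colinear algebra map $v$, we take $M=\ov{B}$ and for
$\theta$ the isomorphism of Lemma \ref{bimod}. As this $\theta$ is right
$H$-linear, formula (\ref{defv}) returns the given $v$. Finally, if
$\Psi:A\# H\ra B_U$ is any isomorphism of comodule algebras, then
$\Psi\circ j:H\ra B$ is weakly colinear. Altogether, we have proved our main
result.

\begin{theorem}\label{main}
Let $H$ be a quasi-Hopf algebra or, more generally, a quasi-bialgebra such that
$H$ and $H^{op}$ have preantipodes. For a right $H$-comodule algebra $B$, the
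following are equivalent:\\
(i) there are a twist $U$ and a left $H$-module algebra $A$ such that
$B_U\simeq A\# H$ as right $H$-comodule algebras;\\
(ii) there is a weakly colinear algebra map $v:H\ra B$;\\
(iii) there is a left $B$-module $M$ such that $M\ot H\simeq B$ as left
$B$-modules.\\
Moreover, for every $v$ as in (ii) there are a twist $U$, a structure of left
$H$-module algebra on the left $H$-module $A=B/Bv(H^+)$, and an isomorphism of
comodule algebras $\Psi:A\# H\ra B_U$ with $\Psi\circ j=v$. In particular,
$B\simeq A\# H$ as algebras.
\end{theorem}

The data in the theorem determine each other, in the following sense.

\begin{proposition}\label{unique}
Let $H$ and $B$ be as in Theorem \ref{main}.\\
(a) The assignment $v\mapsto B/Bv(H^+)$ is a bijection from the weakly colinear
algebra maps $H\ra B$, up to conjugation by units of $B$, to the isomorphism
classes of left $B$-modules $M$ with $M\ot H\simeq B$.\\
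(b) If $v$ is a morphism of comodule algebras into both $B_U$ and $B_{U'}$, then
conjugation by some unit commuting with $v(H)$ is an isomorphism of comodule
algebras $B_U\ra B_{U'}$. Hence the module algebra $A$ given by (\ref{star})
depends, up to isomorphism, only on $v$.
\end{proposition}
\begin{proof}
(a) Two algebra maps $H\ra B$ are conjugate if and only if the $(B,H)$-bimodule
structures they define on $B$ are isomorphic. For a weakly colinear map this
bimodule determines $\ov{B}$ and, by Lemma \ref{bimod}, is determined by it. So
the assignment is well defined and injective. Surjectivity was shown after
(\ref{defv}).

(b) Replacing $B$ by $B_{U'}$, we may assume that $U'=1\ot 1$. Let $W=U^{-1}$.
Then $(B,\rho)$ and $(B,\delta_W)$ are $(B,H)$-Hopf bimodules, and they are
quasi-Hopf bimodules via $v$. Their maps $\eta$ are bijective, left $B$-linear,
and have the same quasi-Hopf bimodule $\ov{B}\ot H$ as target. So there is a
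$(B,H)$-bimodule automorphism $f$ of $B$ with
$\rho\circ f=(f\ot id)\circ\delta_W$. It has the form $f(b)=bc$, with $c$ a unit
commuting with $v(H)$, and evaluation at $1$ gives $\rho(c)=W(c\ot 1)$.
Therefore
\[
\rho(c^{-1}bc)=(c^{-1}\ot 1)\,U\rho(b)U^{-1}\,(c\ot 1).
\]
Thus $b\mapsto c^{-1}bc$ is a colinear algebra isomorphism $B_U\ra B$. It fixes
$v(H)$ pointwise, so it preserves the reassociator $\Phi_v$ and induces an
isomorphism between the module algebras (\ref{star}).
\end{proof}

Condition (iii) is useful when no map $v$ is given in advance. For Hopf algebras,
the last assertion of the next result is due to Ardizzoni, Menini and \c{S}tefan
\cite{ams}.

\begin{corollary}
Let $H$ be a semisimple quasi-Hopf algebra, $B$ a right $H$-comodule algebra and
$I$ a nilpotent ideal of $B$ with $\rho(I)\subseteq I\ot H$. If $B/I$ is twist
equivalent to a smash product, then so is $B$. In particular, if $\pi:H'\ra H$ is
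a surjective morphism of quasi-bialgebras with nilpotent kernel, then
$H'\simeq A\# H$ as algebras, for some left $H$-module algebra $A$.
\end{corollary}
\begin{proof}
Let $B'=B/I$ and let $v:H\ra B'$ be weakly colinear. Since $H$ is semisimple,
$H^+=H(1-e)$ for an idempotent $e$. By Lemma \ref{bimod}, the module $M'=B'v(e)$
satisfies $M'\ot H\simeq B'$. Lift $v(e)$ to an idempotent $f\in B$ and put
$M=Bf$. The $B$-module $M\ot H$ is projective, being a direct summand of
$B\ot H$, which is free by Lemma \ref{can}.

The formulas for $\kappa_B$ and $\lambda_B$ show that $\kappa_B$ maps $I\ot H$
onto $I\ot D$. Hence $I\cdot(B\ot H)=I\ot H$, and so $I\cdot(M\ot H)=If\ot H$.
It follows that
\[
(M\ot H)/I\cdot(M\ot H)\simeq M'\ot H\simeq B/I.
\]
Projective modules which are isomorphic modulo a nilpotent ideal are isomorphic,
so $M\ot H\simeq B$ and Theorem \ref{main} applies. For the last assertion, take
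$B=H'$ with coaction $(id\ot\pi)\circ\Delta$ and reassociator
$(id\ot\pi\ot\pi)(\Phi_{H'})$, and $I=\ker\pi$. Then $B/I\simeq k\# H$.
\end{proof}

\begin{remark}{\em
The twist cannot be omitted from Theorem \ref{main}, even if $v$ is colinear. Let
$H$ be the complex group algebra of the group $\{1,g\}$ and $u=2-g$. Take $B=H$
with $\rho=\Delta$ and $\Phi_B=1\ot\Delta(u)(u^{-1}\ot u^{-1})$. The identity map
is colinear. But $\Phi_B\neq 1\ot 1\ot 1$, whereas every smash product over $H$
has trivial reassociator.

The preantipode of $H^{op}$ is used only in Lemma \ref{inv}. It replaces the
bijectivity of the antipode assumed in \cite{pvo}, and we do not know whether
Theorem \ref{main} holds without it.}
\end{remark}

\section{A preantipode without a quasi-antipode}\label{sec3}
Like Schauenburg in the dual setting (\cite{sch1}, Section 4.5), we look for an
underlying functor which preserves tensor products but not duals. In his example
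duals have the wrong dimension. In ours the obstruction will be a torsion class
in a Picard group. The way we impose a relation between projective modules is in
the spirit of Bergman's universal constructions \cite{ber}.

We first check that having a preantipode is a property of the monoidal category
of modules.

\begin{lemma}\label{morita}
Let $H$ and $K$ be quasi-bialgebras such that ${}_H{\cal M}$ and ${}_K{\cal M}$
are equivalent as $k$-linear monoidal categories. If $K$ has a preantipode, then
so does $H$.
\end{lemma}
\begin{proof}
Denote the associativity constraint by $a$. Consider pairs $(T,\xi)$, where $T$
is a $k$-linear endofunctor of ${}_H{\cal M}$ preserving colimits, and
$\xi_{V,V'}:T(V\ot V')\ra T(V)\ot V'$ is a natural transformation such that
$\xi_{V,k}=id$ (up to the unit constraints) and
\[
a_{T(V),V',V''}\circ(\xi_{V,V'}\ot id)\circ\xi_{V\ot V',V''}
=\xi_{V,V'\ot V''}\circ T(a_{V,V',V''}).
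\]
By the Eilenberg--Watts theorem we may take $T=N\ot_H-$, for an $H$-bimodule $N$.
By naturality, $\xi$ is determined by the map
$\delta(n)=\xi_{H,H}(n\ot_H(1\ot 1))\in N\ot H$, through the formula
\[
\xi_{V,V'}(n\ot_H(y\ot y'))=(n_{(0)}\ot_Hy)\ot n_{(1)}y'.
\]
This formula defines an $H$-linear natural transformation exactly when $\delta$
is a bimodule map. Evaluated on $n\ot_H1$ and on $n\ot_H((1\ot 1)\ot 1)$, the two
conditions on $\xi$ become the counit axiom and (\ref{hb2}). So, up to
isomorphism, the pairs $(T,\xi)$ are those given by quasi-Hopf bimodules $N$.

Under this correspondence $\xi_{k,V'}=\eta_N\ot_HV'$. By Theorem \ref{saracco},
$H$ has a preantipode if and only if $\xi_{k,V'}$ is invertible for all pairs
$(T,\xi)$ and all $V'$. This condition is invariant under $k$-linear monoidal
equivalences.
\end{proof}

From now on $k$ contains a primitive cube root of unity $\zeta$. In particular,
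its characteristic is not $3$. Let $G$ be the Heisenberg group of order $3^5$,
that is $\mathbb{F}_3^2\times\mathbb{F}_3^2\times\mathbb{F}_3$ with
\[
(p,q,r)(p',q',r')=(p+p',\,q+q',\,r+r'+p\cdot q').
\]
Its centre is generated by $c=(0,0,1)$. The algebra $kG$ is split semisimple.
Its simple modules are $81$ one-dimensional modules, on which $c$ acts trivially,
and two modules $V_1$, $V_2$ of dimension $9$, on which $c$ acts by $\zeta$ and
$\zeta^2$. Let $\Lambda$ be the direct sum of the $81$ one-dimensional modules,
and define
\[
Y=\Lambda\oplus V_1^{\oplus 12}\oplus V_2^{\oplus 6},\qquad
\Gamma=\langle G,t\mid tct^{-1}=c^{-1}\rangle,\qquad K=k\Gamma.
\]
The $K$-module $P=K\ot_{kG}Y$ is finitely generated projective. It is a
generator, since $Y$ contains every simple $kG$-module. So, if we put
$H=\End_K(P)^{op}$, then
\[
\omega=\Hom_K(P,-)=\Hom_G(Y,-)
\]
is an equivalence ${}_K{\cal M}\ra{}_H{\cal M}$. Note that $\omega(k)=k$.

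\begin{lemma}\label{tensor}
There are linear isomorphisms
$J_{N,N'}:\omega(N)\ot\omega(N')\ra\omega(N\ot N')$, natural in the $K$-modules
$N$ and $N'$, such that $J_{k,N}=id=J_{N,k}$.
\end{lemma}
\begin{proof}
Denote by $\boxtimes$ the external tensor product, and by $Z$ the
$G\times G$-module induced from $Y$ along the diagonal. We have, naturally,
\begin{align*}
\omega(N)\ot\omega(N')&\simeq\Hom_{G\times G}(Y\boxtimes Y,N\boxtimes N'),\\
\omega(N\ot N')&\simeq\Hom_{G\times G}(Z,N\boxtimes N').
\end{align*}
To obtain a natural isomorphism $J$, it is therefore enough to show that
$Y\boxtimes Y$ and $Z$ become isomorphic after induction to
$\Gamma\times\Gamma$.

Put $d(V)=\dim\Hom_G(Y,V)$. For simple $kG$-modules $V$ and $V'$, the
multiplicity of $V\boxtimes V'$ is $d(V)d(V')$ in $Y\boxtimes Y$, and it is
$d(V\ot V')$ in $Z$. If $c$ acts on a module $V$ by the scalar $1$, $\zeta$ or
$\zeta^2$, then $d(V)$ equals $\dim V$, $\frac43\dim V$ or $\frac23\dim V$,
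respectively. So the two multiplicities agree if $V$ or $V'$ is one-dimensional,
and the remaining ones are as follows:
\[
\begin{array}{c|cccc}
 &V_1\boxtimes V_1&V_1\boxtimes V_2&V_2\boxtimes V_1&V_2\boxtimes V_2\\ \hline
Y\boxtimes Y&144&72&72&36\\
Z&54&81&81&108
\end{array}
\]
All entries are divisible by $9$, and each row has sum $324$.

Let $P_i=K\ot_{kG}V_i$ and $e_i=\frac13(1+\zeta^{-i}c+\zeta^{-2i}c^2)$, for
$i=1,2$. The module $kGe_i$ has dimension $81$ and $c$ acts on it by $\zeta^i$.
Hence $kGe_i\simeq V_i^{\oplus 9}$ and $Ke_i\simeq P_i^{\oplus 9}$. Since
$te_1t^{-1}=e_2$, we get $P_1^{\oplus 9}\simeq P_2^{\oplus 9}$. Consequently, the
isomorphism class of
\[
(P_i\boxtimes P_l)^{\oplus 9}\simeq P_i^{\oplus 9}\boxtimes P_l\simeq
P_i\boxtimes P_l^{\oplus 9}
\]
depends neither on $i$ nor on $l$. So both rows of the table induce to
$(P_1\boxtimes P_1)^{\oplus 324}$, and $J$ exists.

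To normalize $J$, first rescale it so that $J_{k,k}=1$. Then replace $J_{N,N'}$
by $J_{N,N'}\circ(J_{N,k}^{-1}\ot J_{k,N'}^{-1})$.
\end{proof}

Now we apply the standard reconstruction procedure (cf. \cite{m}). The functor
$(N_1,\dots,N_n)\mapsto\omega(N_1)\ot\cdots\ot\omega(N_n)$, with values in vector
spaces, is represented by $P^{\boxtimes n}$, so its algebra of natural
endomorphisms is $H^{\ot n}$. We may thus define $\va(h)$ as the action of $h$ on
$\omega(k)$, and $\Delta(h)\in H^{\ot 2}$, $\Phi\in H^{\ot 3}$ by
\begin{gather*}
\Delta(h)=J_{N,N'}^{-1}\circ h\circ J_{N,N'},\\
\Phi=(id\ot J_{N',N''}^{-1})\circ J_{N,N'\ot N''}^{-1}\circ
J_{N\ot N',N''}\circ(J_{N,N'}\ot id).
\end{gather*}
These formulas transport the monoidal structure of ${}_K{\cal M}$. Hence $H$ is a
quasi-bialgebra and $(\omega,J):{}_K{\cal M}\ra{}_H{\cal M}$ is a monoidal
equivalence.

\begin{theorem}\label{example}
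For this quasi-bialgebra, both $H$ and $H^{op}$ have preantipodes, but $H$ has no
quasi-antipode, bijective or not.
\end{theorem}
\begin{proof}
Since $K$ is a Hopf algebra, $H$ has a preantipode by Lemma \ref{morita}. The
category of $H^{cop}$-modules is ${}_H{\cal M}$ with the reversed tensor product.
As $K$ is cocommutative, it is also monoidally equivalent to ${}_K{\cal M}$, so
$H^{cop}$ has a preantipode. The axioms (\ref{pre}) for $H^{cop}$ and for
$H^{op}$ coincide: in both cases they read $h_2s(gh_1)=\va(h)s(g)=s(h_2g)h_1$ and
$x^3s(x^2)x^1=1$. Hence $H^{op}$ has a preantipode.

Let $R$ be the coordinate ring of an elliptic curve over the algebraic closure of
$k$, with the origin removed. It is a Dedekind domain whose Picard group is the
group of points of the curve, so there is an invertible $R$-module $L$ of order
exactly $9$. By Steinitz's theorem,
$L^{\oplus 9}\simeq R^{\oplus 8}\oplus L^{\ot 9}\simeq R^{\oplus 9}$. We can
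therefore choose an $R$-linear isomorphism $f:V_1\ot L\ra V_2\ot R$. On
\[
N=(V_1\ot L)\oplus(V_2\ot R)
\]
let $G$ act through $V_1$ and $V_2$, and let $t$ exchange the two summands by
means of $f$ and $f^{-1}$. Since $c$ acts on the summands by $\zeta$ and
$\zeta^{-1}$, the relation $tct^{-1}=c^{-1}$ holds. So $N$ is an $R\ot K$-module,
finitely generated projective over $R$.

The $R\ot K$-modules and the $R\ot H$-modules form monoidal categories under
$\ot_R$. As $J$ is natural and $\omega$ preserves colimits, $(\omega,J)$ induces
a monoidal equivalence between them. In the first category, $N$ has the left dual
$N^*=\Hom_R(N,R)$ with the contragredient action. Thus $\omega(N^*)$ is a left
dual of $\omega(N)$ in the second. Since $V_1^*\simeq V_2$, the restriction of
$N^*$ to $G$ is $(V_2\ot L^{-1})\oplus(V_1\ot R)$. By the definition of $Y$ we
have, as $R$-modules,
\[
\omega(N)\simeq L^{\oplus 12}\oplus R^{\oplus 6},\qquad
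\omega(N^*)\simeq (L^{-1})^{\oplus 6}\oplus R^{\oplus 12}.
\]

Suppose that $H$ has a quasi-antipode $(S,\alpha,\beta)$. Let $H$ act on
$\Hom_R(\omega(N),R)$ by $(h\varphi)(y)=\varphi(S(h)y)$, and let $y_i$, $y^i$ be
dual bases for the projective $R$-module $\omega(N)$. By the quasi-antipode
axioms, exactly as over a field \cite{d}, the maps
$\varphi\ot y\mapsto\varphi(\alpha y)$ and $1\mapsto\sum_i\beta y_i\ot y^i$ make
this module a left dual of $\omega(N)$. Left duals are unique up to isomorphism,
so $\Hom_R(\omega(N),R)\simeq\omega(N^*)$ as $R$-modules. Taking top exterior
powers gives $L^{\ot(-12)}\simeq L^{\ot(-6)}$, that is $L^{\ot 6}\simeq R$. This
contradicts the fact that $L$ has order $9$.
\end{proof}

\begin{remark}{\em
Theorems \ref{strict} and \ref{main} apply to this $H$, although it is not a
quasi-Hopf algebra. The example also shows that, unlike the existence of a
preantipode, the existence of a quasi-antipode is not determined by the monoidal
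category ${}_H{\cal M}$.}
\end{remark}

\end{document}
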